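\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{\textbf{Irreducible polynomials and the existence of regular Cayley maps on abelian groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finite abelian groups admit a regular Cayley map, solving a problem of Conder, Jajcay and Tucker. The answer is a criterion on the elementary divisors, in terms of the degrees and orders of irreducible polynomials over prime fields. It shows that an abelian group with a regular Cayley map always has a $t$-balanced one. We deduce that the number of abelian groups of order $2^n$ with a regular Cayley map is $\exp((2+o(1))\sqrt{n/\log_2n}\,\ln\ln n)$, a vanishing proportion, whereas among all finite abelian groups those with a regular Cayley map have a density lying between $0.97$ and $0.995$.
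\end{abstract}

\section{Introduction}

Let $\Gamma$ be a nontrivial finite group, $\Omega$ an inverse-closed generating set avoiding the identity $e$, and $\rho$ a cyclic permutation of $\Omega$. Join each $\eta\in\Gamma$ to the elements $\eta\omega$, $\omega\in\Omega$, and let $\rho$ prescribe the cyclic order of the arcs at every vertex. The resulting cellular embedding of a simple graph in a closed oriented surface is the \emph{Cayley map} $\mathcal{CM}(\Gamma,\Omega,\rho)$. Its automorphisms, always understood to preserve orientation, act freely on the arcs and include the left translations by $\Gamma$. The map is \emph{regular} if they act transitively on the arcs.

By a theorem of Jajcay and \v{S}ir\'a\v{n} \cite{JS02}, regularity is equivalent to the existence of a permutation $\varphi$ of $\Gamma$ and a function $\pi:\Gamma\to\Z$ with $\varphi(e)=e$, $\varphi|_\Omega=\rho$ and
\begin{align}
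\varphi(\eta\theta)=\varphi(\eta)\varphi^{\pi(\eta)}(\theta)\qquad(\eta,\theta\in\Gamma). \label{eq:skew}
\end{align}
A regular Cayley map with $\rho(\omega)^{-1}=\rho^t(\omega^{-1})$ for all $\omega\in\Omega$ is \emph{$t$-balanced}, or a RBCM$_t$. The RBCM$_1$'s are the Cayley maps for which $\rho$ extends to an automorphism of $\Gamma$ \cite{SS92}.

The first thing to ask about the regular Cayley maps on a group is whether there are any. For abelian groups this question is the subject of the paper \cite{CJT07} of Conder, Jajcay and Tucker (2007).

\begin{prob}\label{prob}
\rm Which finite abelian groups admit a regular Cayley map?
\end{prob}

Partial answers are given in \cite{CJT07}, and we claim no novelty for the cases of odd order or small rank. The same authors \cite{CJT07-t} (2007) classified the RBCM$_{-1}$'s on abelian groups. Conder and Tucker \cite{CT14} (2014) classified the regular Cayley maps on cyclic groups, and Du, Yu and Luo \cite{DYL23} (2023) those on elementary abelian groups. Chen \cite{Che14} (2014) described the RBCM$_t$'s on abelian groups by ideals of polynomial rings, and listed them for abelian $2$-groups. For recent structural results on abelian $p$-groups see He \cite{He26} (2026), and for the present state of the subject see Hu and Qiu \cite{HQ26} (2026).

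In this paper we solve Problem \ref{prob}. The answer needs some notation. For a finite abelian group $\Gamma$, let $\Gamma_p$ be its Sylow $p$-subgroup, and write $\Gamma_p\cong\prod_{i\ge1}\Z_{p^i}^{m_{p,i}}$, where $\Z_n=\Z/n\Z$. We call the $m_{p,i}$ the \emph{multiplicities} of $\Gamma_p$. For $s\ge0$ and an odd prime $p$, let $\delta_s(p)$ be the order of $p$ modulo $2^{s+1}$, and put
$$\Pi_s(\Gamma)=\{p\text{ an odd prime}\colon \delta_s(p)\nmid m_{p,i}\text{ for some }i\}.$$
For $c=2^su+v$ with $u\ge0$ and $0\le v<2^s$, put
$$B_s(c)=\Z_{2^{u+1}}^{v}\times\Z_{2^u}^{2^s-v}.$$
Let $\PP_p$ be the set of monic irreducible polynomials $f\ne x$ in $\Z_p[x]$, and let $o(f)$ be the multiplicative order of a root of $f$. For a set $\Pi$ of primes, let $\PP_p(\Pi)$ consist of those $f\in\PP_p$ for which no prime in $\Pi$ divides $o(f)$. Finally, $v_2(n)$ is the exponent of $2$ in $n$.

\begin{thm}\label{thm:main}
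For a nontrivial finite abelian group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $\Gamma$ admits a regular Cayley map.
\item[\rm(2)] $\Gamma$ admits a RBCM$_t$ for some $t$.
\item[\rm(3)] $\Gamma$ satisfies {\rm(A)} or {\rm(B)} below, for suitable nonnegative integers $a,b,a_p,c_f$, almost all zero.
\end{enumerate}
\begin{enumerate}
\item[\rm(A)] Either $a>b$ or $a=b=0$, and
$$\Gamma_2\cong\Z_{2^a}\times\Z_{2^b}\times\prod_{f\in\PP_2,\ \deg f>1}\Z_{2^{c_f}}^{\deg f}.$$
\item[\rm(B)] For some $s\ge1$, with $\Pi=\Pi_s(\Gamma)$,
\begin{align}
\Gamma_2&\cong\prod_{f\in\PP_2(\Pi)}B_s(c_f)^{\deg f},\qquad\text{where }c_{x+1}>0\text{ if }\Pi\ne\emptyset, \label{eq:B1}\\
\Gamma_p&\cong\Z_{p^{a_p}}\times\prod_{\substack{f\in\PP_p(\Pi)\\ v_2(o(f))=s+1}}\Z_{p^{c_f}}^{\deg f}\qquad\text{for each }p\in\Pi. \label{eq:B2}
\end{align}
\end{enumerate}
\end{thm}

Each polynomial can be used only once, and $\PP_2$ has only $1,1,2,3,6,\ldots$ members of degree $1,2,3,4,5,\ldots$. This shortage is the source of the obstructions. The criterion is a finite test. Indeed, (A) holds when $\Gamma_2$ is elementary abelian, and otherwise (\ref{eq:B1}) forces $2^s$ to be at most the rank of $\Gamma_2$; moreover only polynomials of degree at most the rank of $\Gamma$ can occur. The odd part of $\Gamma$ really matters: $\Z_3\times\Z_2^2\times\Z_8^2$ has no regular Cayley map, although both of its Sylow subgroups have one.

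The criterion also tells us how common these groups are. Groups are counted up to isomorphism.

\begin{thm}\label{thm:count}
{\rm(a)} The number $h(n)$ of abelian groups of order $2^n$ admitting a regular Cayley map satisfies
$$\ln h(n)\sim2\sqrt{\frac{n}{\log_2n}}\,\ln\ln n\qquad(n\to\infty).$$

{\rm(b)} Among the abelian groups of order at most $X$, the proportion admitting a regular Cayley map tends, as $X\to\infty$, to a limit lying between $0.97$ and $0.995$.
\end{thm}

The total number of abelian groups of order $2^n$ is $\exp((\pi+o(1))\sqrt{2n/3})$ by \cite{HR18}, so almost none of them has a regular Cayley map.

In Section 2 we attach a quotient of $\Z[x]$ to an arbitrary regular Cayley map on an abelian group. The use of It\^o's theorem and of the action on the commutator subgroup comes from \cite{CJT07,CT14}, and the language of polynomial quotients comes from \cite{Che14}. The additive groups of certain local quotients are computed in Section 3. In Section 4 we prove Theorem \ref{thm:main} by examining how the local factors restrict one another, and we give examples. Section 5 proves Theorem \ref{thm:count}.

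\medskip

\textbf{Notational convention}

A \emph{finite quotient} is a finite ring $R=\Z[x]/Q$, possibly zero, in which $x$ is a unit. The image of an element in a quotient ring is denoted by the same symbol as the element.

A finite quotient is the product of its \emph{local factors}. Each has a maximal ideal $\mm=(p,f)$ with $f\in\PP_p$, and is said to lie \emph{at} $(p,f)$; its residue field has $p^{\deg f}$ elements. Conversely, by the Chinese remainder theorem, a product of local quotients at distinct ideals $(p,f)$ is a finite quotient. The factor of $R$ at $(2,x+1)$ is denoted by $R_0$, with $R_0=0$ if there is none.

We write $[i]_y=1+y+\cdots+y^{i-1}$ for $i\ge0$, and $[i]=[i]_x$. The $n$-th cyclotomic polynomial is $\Psi_n$, and $\zeta_n$ is a complex root of it.

\section{Regular Cayley maps on abelian groups and quotients of $\Z[x]$}

Given a finite quotient $R$ and an integer $j\ge1$, put
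$$\mu=1+x^j,\qquad \nu=(1-x)\mu,\qquad a\circ b=a+b+\nu ab\quad(a,b\in R).$$
Whenever $(R,\circ)$ is a group, let $E(R,j)$ be the abelian group obtained from it by adjoining an element $\sigma$ with $\sigma\circ\sigma=-[j]$. It contains $(R,\circ)$ with index $2$. If $\nu=0$, then $\circ$ is addition and we write $E(R,j)$ additively. Operations like $\circ$ are the adjoint operations of radical rings, whose relevance to products of abelian groups is classical; see \cite[Chapter 6]{AFG92}.

\begin{prop}\label{prop:ring}
Suppose that the abelian group $\Gamma$ admits a regular Cayley map. Then there are a finite quotient $R$ and an integer $j\ge1$ such that $(R,\circ)$ is a group,
\begin{align}
\mu R\subseteq\{[i]\colon i\ge0\}, \label{eq:key}
\end{align}
and either $\Gamma\cong E(R,j)$, or $x-1$ is a unit and $\Gamma\times\Z_2\cong E(R,j)$.
\end{prop}

\begin{proof}
Let $G$ be the automorphism group of the map. Let $r$ generate the cyclic stabilizer $C$ of a vertex, and let $l$ be the involution reversing an arc at that vertex. Then $G=\langle r,l\rangle=\Gamma C$ and $\Gamma\cap C=1$. As the graph is simple, $C$ contains no nontrivial normal subgroup of $G$. Only these properties of $G,r,l,\Gamma$ will be used.

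It\^o's theorem \cite{Ito55} says that a product of two abelian subgroups has an abelian commutator subgroup. So $G'$ is abelian, and the actions of $r$ and $l$ on $G'$ commute. Now $G'$ is the normal closure of $z=rlr^{-1}l$, and $lzl=z^{-1}$. Hence $l$ inverts $G'$, and $G'$ is generated by the conjugates of $z$ under $C$. We may therefore identify $G'$ with the additive group of a finite quotient $R$, so that $z$ is $1$ and $g\mapsto rgr^{-1}$ is multiplication by $x$. The subgroup $C\cap G'$ is normalized by $r$ and $l$, so it is trivial. Thus $H=G'C=R\rtimes C$, and $|G:H|\le2$.

If $H=G$, then $G/(x-1)R$ is abelian, so $x-1$ is a unit. In this case replace $G,r,l,\Gamma$ by $G\times\Z_2$, $(r,0)$, $(l,1)$, $\Gamma\times\Z_2$. The two new generators generate a subgroup containing $G'C=G$, and hence generate $G\times\Z_2$. The other properties above persist, and $R$ is unchanged. So it suffices to treat the case $|G:H|=2$, and to show that then $\Gamma\cong E(R,j)$.

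Write $(b,i)$ for $br^i\in H$, where $b\in R$ and $i\ge0$ is read modulo $|C|$. From $lrl=z^{-1}r=(-1,1)$ we get
$$(a,i)(b,i')=(a+x^ib,i+i'),\qquad l(b,i)l=(-b-[i],i).$$
Since $\Gamma\cap H$ is a complement to $C$ in $H$, it contains exactly one element $\gamma_b=(b,i(b))$ for each $b\in R$. Since $G=\Gamma C$, there is $j\ge1$ with $\sigma=lr^j\in\Gamma$. This element lies outside $H$, and
$$\gamma_b=\sigma\gamma_b\sigma^{-1}=(-x^jb-[i(b)],i(b)).$$
Therefore $[i(b)]=-\mu b$, which proves (\ref{eq:key}). Multiplying by $x-1$ gives $x^{i(b)}=1+\nu b$, so $\gamma_a\gamma_b=\gamma_{a\circ b}$. Finally $\sigma^2=(-[j],2j)=\gamma_{-[j]}$. Thus $\Gamma\cong E(R,j)$.
\end{proof}

In the other direction we need only the two standard forms of \cite[Sections 2 and 4.1]{Che14}. We include their verification.

\begin{prop}\label{prop:build}
Let $R$ be a finite quotient and $j\ge1$.

{\rm(a)} If $R\ne0$ and $x^j=-1$, then $(R,+)$ admits a RBCM$_1$.

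{\rm(b)} If $x^{t-1}=1$ and $[t]=-x^j$ for some $t\ge1$, then $\nu=0$ and $E(R,j)$ admits a RBCM$_t$.
\end{prop}

\begin{proof}
(a) Let $\Omega$ be the set of powers of $x$, and let $\rho$ be multiplication by $x$.

(b) Multiplying $[t]=-x^j$ by $x-1$ gives $\nu=0$. Hence $x^{2j}-1=-\nu[j]=0$. Define a permutation $\varphi$ of $E(R,j)$ by
$$\varphi(a)=xa,\qquad\varphi(a+\sigma)=xa+1+\sigma\qquad(a\in R).$$
The elements $\omega_i=[i]+\sigma$ form an orbit $\Omega$ of $\varphi$, with $\varphi(\omega_i)=\omega_{i+1}$. They generate $E(R,j)$, since $\omega_0=\sigma$ and $\omega_{i+1}-\omega_i=x^i$. Also $[j+ti]=[j]+x^j[t][i]=[j]-[i]$, so $\omega_{j+ti}=-\omega_i$. Thus $\Omega$ is inverse-closed, and $\rho=\varphi|_\Omega$ satisfies the $t$-balance condition.

Let $\pi$ be $1$ on $R$ and $t$ elsewhere. We have $\varphi^t(b)=xb$ and $\varphi^t(b+\sigma)=xb-x^j+\sigma$. So (\ref{eq:skew}) is immediate unless $\eta=a+\sigma$ and $\theta=b+\sigma$. In that case its two sides are $x(a+b)-x[j]$ and $x(a+b)+1-x^j-[j]$, which are equal.
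\end{proof}

\section{Local quotients of the ring $\Z[x]$}

We use the following facts on the Dedekind domain $\Z[\zeta_n]=\Z[x]/(\Psi_n)$; see \cite[Chapter 2]{Was97}. Write $n=p^wn'$ with $p\nmid n'$. The prime ideals over $p$ are the ideals $\pp=(p,f(\zeta_n))$ with $f\in\PP_p$ and $o(f)=n'$. The residue degree is $\deg f$, which is the order of $p$ modulo $n'$. The ramification index $\epsilon$ is $1$ if $w=0$, and $p^{w-1}(p-1)$ otherwise. Hence $p^i(\Z[\zeta_n]/\pp^c)$ has order $p^{\max(c-\epsilon i,0)\deg f}$, and these orders determine the additive group of $\Z[\zeta_n]/\pp^c$.

We single out two cases, in both of which $x$ denotes the image of $\zeta_n$.
\begin{itemize}
\item For $f\in\PP_2$, $s\ge0$ and $n=2^{s+1}o(f)$, write $K_s(f,c)=\Z[\zeta_n]/\pp^c$. Its additive group is $B_s(c)^{\deg f}$, and $x^{2^so(f)}=-1$ in it.
\item For $f\in\PP_p$ with $p$ odd and $n=o(f)$, write $K(f,c)=\Z[\zeta_n]/\pp^c$. Its additive group is $\Z_{p^c}^{\deg f}$. If $o(f)$ is even, then $x^{o(f)/2}=-1$ in it.
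\end{itemize}

Part (a) of the next lemma is a form of the description of ideals in \cite[Section 3]{Che14}.

\begin{lem}\label{lem:local}
Let $S$ be a local finite quotient at $(p,f)$.

{\rm(a)} If $p=2$ and $x^j=-1$, then $S\cong K_s(f,c)$ for some $c$, where $s=v_2(j)$.

{\rm(b)} If $p$ is odd and $x^k=1$ with $p\nmid k$, then $S\cong K(f,c)$ for some $c$.

{\rm(c)} In every case, the multiplicities of $(S,+)$ are divisible by $\deg f$.
\end{lem}

\begin{proof}
(a) Write $j=2^sj'$. Then $x^j+1=\prod_{n\mid j'}\Psi_{2^{s+1}n}(x)$, and the factors are pairwise coprime modulo $2$. All of them except the one with $n=o(f)$ are units in $S$, so that one vanishes in $S$. Thus $S$ is the quotient of $\Z[\zeta_{2^{s+1}o(f)}]$ by a power of $\pp$.

(b) Argue in the same way with $x^k-1=\prod_{n\mid k}\Psi_n(x)$.

(c) Each $p^iS/p^{i+1}S$ is a finite $S$-module, so its dimension over $\Z_p$ is divisible by $\deg f$. The multiplicities are the differences of consecutive such dimensions.
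\end{proof}

\begin{lem}\label{lem:odd}
Let $p$ be odd, and let $P$ be a finite abelian $p$-group whose multiplicities are divisible by $d=\delta_s(p)$. Then $P$ is the additive group of a finite quotient in which $x^{2^sp^n}=-1$ for some $n\ge0$.
\end{lem}

\begin{proof}
We may assume $P\ne0$. Write $P\cong\prod_{i=0}^{w-1}\Z_{p^{u_i}}^d$ with $u_0\ge\cdots\ge u_{w-1}$. Let $\zeta=\zeta_{2^{s+1}}$, and let $\pp$ be a prime of $\Z[\zeta]$ over $p$; it is unramified of degree $d$. The ring
$$S=\Z[\zeta][y]/(\pp^{u_0},\pp^{u_1}y,\ldots,\pp^{u_{w-1}}y^{w-1},y^w)$$
has additive group $P$. The unit $1+y$ has order $p^n$ for some $n$. Hence both $\zeta$ and $1+y$ are powers of $x=\zeta(1+y)$, so $x$ generates $S$. Also $x^{2^sp^n}=-1$.
\end{proof}

\begin{lem}\label{lem:ext}
Let $R=R_0\times R'$ be a finite quotient and $j\ge1$, and suppose that $(R,\circ)$ is a group. Put $s=v_2(j)$.

{\rm(a)} If $\mu=0$ in every local factor of $R'$ of even order, then
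$$E(R,j)\cong E(R_0,j)\times(R',\circ).$$

{\rm(b)} If $R_0=K_s(x+1,c)$ with $c\ge0$, then $E(R_0,j)\cong B_s(c+1)$.

{\rm(c)} Suppose that $j$ is odd, that $(R_0,+)\cong\Z_{2^{a-1}}\times\Z_{2^b}$ with $a>b\ge0$, and that each element of $R_0$ has the same order under $\circ$ as under $+$. Then $E(R_0,j)\cong\Z_{2^a}\times\Z_{2^b}$.
\end{lem}

\begin{proof}
(a) It suffices to show that $-[j]$ is a square in $(S,\circ)$ for each local factor $S$ of $R'$, since $\sigma$ can then be multiplied by the inverses of the square roots. This is clear if $|S|$ is odd. If $|S|$ is even, then $\circ$ is addition, $x-1$ is a unit and $x^j=-1$, so $-[j]=2(x-1)^{-1}$.

(b) Here $R_0=\Z[\zeta]/(\zeta-1)^c$ with $\zeta=\zeta_{2^{s+1}}$, and $\zeta^j=-1$. Since $(\zeta-1)(-[j]_\zeta)=2$, the assignments $a\mapsto(\zeta-1)a$ and $\sigma\mapsto1$ define an isomorphism from $E(R_0,j)$ onto $\Z[\zeta]/(\zeta-1)^{c+1}$.

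(c) A finite abelian group is determined by the numbers of its elements of each order, so $(R_0,\circ)\cong(R_0,+)$. As $j$ is odd, $-[j]$ is a unit of $R_0$, and so it has the largest possible order $2^{a-1}$. It therefore generates a direct factor of $(R_0,\circ)$, with a complement $Y\cong\Z_{2^b}$. Then $E(R_0,j)=\langle\sigma\rangle\times Y$.
\end{proof}

\section{Determining the abelian groups with a regular Cayley map}

We now prove Theorem \ref{thm:main}. The implication (2)$\Rightarrow$(1) is trivial. Sections 4.1--4.4 prove (1)$\Rightarrow$(3), and Section 4.5 proves (3)$\Rightarrow$(2).

\subsection{Reduction to the local factors}

Suppose that $\Gamma$ admits a regular Cayley map. Take $R$ and $j$ as in Proposition \ref{prop:ring}, and put $s=v_2(j)$ and $L=\mu R$.

Define $a*b=a+b+(x-1)ab$. Then $[i]*[i']=[i+i']$, and the sequence $[0],[1],\ldots$ is periodic, being an orbit of the permutation $a\mapsto xa+1$ of $R$. So the elements $[i]$ form a cyclic group under $*$. The ideal $L$ is closed under $*$, and by (\ref{eq:key}) it is a subgroup of this cyclic group. Hence there is $k\ge1$ such that $[i]\in L$ if and only if $k\mid i$. The identities $[ki]=[k][i]_{x^k}$, $x^k-1=(x-1)[k]$ and $[2j]=\mu[j]$ give
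\begin{align}
L=[k]R,\qquad x^k-1\in L,\qquad k\mid2j. \label{eq:k}
\end{align}
For a local factor $S$, let $L_S=\mu S$ be the image of $L$. It is a cyclic group under $*$. We write $L_0=\mu R_0$.

\begin{lem}\label{lem:L}
Let $S$ be a local factor of $R$ at $(p,f)$.

{\rm(a)} If $L_S=S$, then $f=x-1$, $p$ is odd, $p\nmid k$, and $(S,\circ)$ is cyclic.

{\rm(b)} If $L_S\ne0$, then $\deg f=1$ and the additive group of $L_S$ is cyclic.
\end{lem}

\begin{proof}
The map $a\mapsto-\mu a$ is additive and carries $\circ$ to $*$. So, with $\overline S=S/{\rm Ann}(\mu)$, we have $(\overline S,+)\cong(L_S,+)$ and $(\overline S,\circ)\cong(L_S,*)$. In particular $(T,\circ)$ is cyclic for every quotient ring $T$ of $\overline S$.

(a) Here $\mu$ is a unit, so $\overline S=S$ and $(S,\circ)$ is cyclic. Every $a\in S$ has the form $[i]$, so $1+(x-1)a=x^i$ is nonzero. Hence $x-1$ is not a unit, that is, $f=x-1$. Modulo $\mm$, the units $\mu$ and $[k]$ are congruent to $2$ and $k$. So $p\nmid2k$.

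(b) Either $\mu\in\mm$ or, by (a), $x-1\in\mm$. Thus $\nu\in\mm$, and $\circ$ is addition on the residue field of $\overline S$. This field is therefore additively cyclic, so $\deg f=1$. If $p=2$, then both $x-1$ and $\mu$ lie in $\mm$, so $\nu\in\mm^2$.

Now $\overline S/p\overline S\cong\Z_p[y]/(y^n)$ for some $n\ge1$. Suppose $n\ge2$, and take $T=\Z_p[y]/(y^2)$. In $T$ we have $\nu^2=0$, and $\nu=0$ if $p=2$. The $p$-th power of any $a\in T$ under $\circ$ is then $pa+\binom p2\nu a^2=0$. So $(T,\circ)$ has order $p^2$ and exponent $p$, a contradiction. Hence $n=1$, and $(\overline S,+)$ is cyclic.
\end{proof}

\begin{lem}\label{lem:R0}
Each element of $R_0$ has the same order under $\circ$ as under $+$. Consequently $(R_0,\circ)\cong(R_0,+)$, and the set of squares in $(R_0,\circ)$ is $2R_0$.
\end{lem}

\begin{proof}
If $L_0=0$, then $\nu=0$ in $R_0$ and there is nothing to prove. Otherwise $L_0$ is a nontrivial cyclic $2$-group by Lemma \ref{lem:L}, and the nilpotent element $1-x$ acts on it as an even integer. Since $\mu\in\mm$, it follows that $\nu=2\nu'$ with $\nu'\in\mm$. So $a\circ a=2a(1+\nu'a)$ is a unit multiple of $2a$. By induction, the $2^n$-th power of $a$ under $\circ$ is a unit multiple of $2^na$. This proves the first assertion, and hence the isomorphism. The squares lie in $2R_0$, and by the isomorphism there are $|2R_0|$ of them.
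\end{proof}

Let $S\ne R_0$ be a local factor at $(2,f)$. Then $\deg f>1$, so $L_S=0$ by Lemma \ref{lem:L}. Thus $x^j=-1$, $x^k=1$ and $\nu=0$ in $S$. By Lemma \ref{lem:local}(a),
\begin{align}
(S,\circ)\cong B_s(c_f)^{\deg f}\ \text{ for some }c_f,\qquad\text{and}\qquad o(f)\mid k. \label{eq:two}
\end{align}
Lemma \ref{lem:ext}(a) now applies. If $x-1$ is a unit, then $R_0=0$ and $E(R_0,j)=\Z_2$, and this factor can be cancelled in the second alternative of Proposition \ref{prop:ring}. We obtain
\begin{align}
\Gamma\cong\Delta\times\prod_{S\ne R_0}(S,\circ), \label{eq:dec}
\end{align}
where either $\Delta=E(R_0,j)$, or $\Delta$ is trivial and $x-1$ is a unit of $R$.

We distinguish three cases. Note that if $k\nmid j$, then $v_2(k)=s+1$ by (\ref{eq:k}).

\subsection{$k\mid j$}

Here $[j]=\mu y$ for some $y\in R$. From $\mu=2+(x-1)[j]$ we get
$$2=\mu\,(1-(x-1)y).$$
In each local factor $S\ne R_0$ of even order we have $\mu=0$, so $2=0$ and $(S,\circ)$ is elementary abelian.

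In $R_0$ the element $1-(x-1)y$ is a unit, so $L_0=2R_0$. By Lemma \ref{lem:L} this group is cyclic, so $(R_0,+)$ has at most one cyclic factor of order greater than $2$. Moreover $-[j]\in2R_0$ is a square in $(R_0,\circ)$ by Lemma \ref{lem:R0}, whence $E(R_0,j)\cong(R_0,+)\times\Z_2$.

Thus $\Gamma_2$ is either $\Z_2^n$, or $\Z_{2^a}\times\Z_2^n$ with $a\ge2$, for some $n\ge0$. All these groups satisfy (A). If $n\le1$, the first two factors in (A) suffice. If $n\ge2$, use in addition one polynomial $f$ of degree $n$, with $c_f=1$.

\subsection{$k\nmid j$ and $s=0$}

Now $j$ is odd, so $\mu=(1+x)[j]_{-x}$, and $[j]_{-x}$ is a unit of $R_0$. Hence $L_0=(1+x)R_0$, and the additive group of $R_0/L_0$ is generated by $1$. Since $L_0$ is also additively cyclic, $(R_0,+)$ has rank at most $2$. By Lemmas \ref{lem:R0} and \ref{lem:ext}(c), $E(R_0,j)\cong\Z_{2^a}\times\Z_{2^b}$ with $a>b\ge0$. As $B_0(c)=\Z_{2^c}$, condition (A) follows from (\ref{eq:two}) and (\ref{eq:dec}).

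\subsection{$k\nmid j$ and $s\ge1$}

We show that (B) holds for this $s$. Write $j=2^sj'$ and $k=2^{s+1}k'$ with $j',k'$ odd, and put $y=x^{2^s}$. Then
$$\mu=(1+y)[j']_{-y},\qquad[k]=[2^s](1+y)[k']_{y^2}.$$
In $R_0$, the elements $[j']_{-y}$ and $[k']_{y^2}$ are units, while $[2^s]$ is nilpotent because $s\ge1$. By (\ref{eq:k}), $L_0=[k]R_0=[2^s]L_0$, and so $L_0=0$. Lemmas \ref{lem:local}(a) and \ref{lem:ext}(b) give
\begin{align}
\Delta\cong B_s(c_{x+1}),\qquad\text{where }c_{x+1}>0\text{ unless }x-1\text{ is a unit of }R. \label{eq:Delta}
\end{align}

Let $p\in\Pi=\Pi_s(\Gamma)$, so that $\delta_s(p)>1$. Consider a local factor $S$ at $(p,f)$ with $f\ne x-1$. By Lemma \ref{lem:L}(a) we have $\mu\in\mm$, that is, $x^j=-1$ in the residue field. Therefore $v_2(o(f))=s+1$, and $\delta_s(p)$ divides $\deg f$. In particular $\deg f>1$, so $L_S=0$ by Lemma \ref{lem:L}(b). Thus $(S,\circ)=(S,+)$, and by Lemma \ref{lem:local}(c) the multiplicities of this group are divisible by $\delta_s(p)$.

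Since $p\in\Pi$, these factors cannot account for all of $\Gamma_p$. So $R$ has a local factor $S'$ at $(p,x-1)$. In $S'$ the element $\mu\equiv2\pmod\mm$ is a unit. By Lemma \ref{lem:L}(a), $(S',\circ)$ is cyclic and $p\nmid k$.

We have shown that no prime of $\Pi$ divides $k$, and that $x-1$ is not a unit if $\Pi\ne\emptyset$. Together with (\ref{eq:two}), (\ref{eq:dec}) and (\ref{eq:Delta}), this proves (\ref{eq:B1}).

Finally, let $S$ again be a factor at $(p,f)$ with $p\in\Pi$ and $f\ne x-1$. As $L_S=0$, we have $x^k=1$ in $S$. Hence $o(f)\mid k$, so $f\in\PP_p(\Pi)$. By Lemma \ref{lem:local}(b), $(S,+)\cong\Z_{p^{c_f}}^{\deg f}$ for some $c_f$. This proves (\ref{eq:B2}), and completes the proof of (1)$\Rightarrow$(3).

\subsection{Constructing the maps}

We will use the following observation. If $x^j=-1$ in a ring and $t\equiv1\pmod{2j}$, then $[2j]=0$, and so
\begin{align}
x^{t-1}=1,\qquad[t]=1=-x^j. \label{eq:bal}
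\end{align}

\textbf{Suppose that (A) holds.} Let $R'$ be the product of the rings $K_0(f,c_f)$ with $\deg f>1$ and of the rings given by Lemma \ref{lem:odd}, with $s=0$, for the odd Sylow subgroups of $\Gamma$. In each factor some odd power of $x$ is $-1$, so $x^j=-1$ in $R'$ for some odd $j$. If $a=b=0$, then $\Gamma\cong(R',+)$ and Proposition \ref{prop:build}(a) applies.

If $a>b$, put
$$R_0=\Z[x]/(x^2-1,\ 2^{a-1},\ 2^b(1+x)).$$
Its additive group is $\Z_{2^{a-1}}\times\Z_{2^b}$, with basis $1$, $1+x$. Since $j$ is odd, we can choose $t\ge1$ with $t\equiv1\pmod{2j}$ and $t\equiv-1\pmod{2^{b+1}}$. In $R_0$ we have $x^{t-1}=1$ and $[t]+x^j=\frac{t+1}2(1+x)=0$. By this and (\ref{eq:bal}), Proposition \ref{prop:build}(b) applies to $R=R_0\times R'$. By Lemma \ref{lem:ext}(a) and (c), $E(R,j)\cong\Gamma$.

\medskip

\textbf{Suppose that (B) holds.} Let $R'$ be the product of the following rings:
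\begin{itemize}
\item $K_s(f,c_f)$, for the polynomials $f\ne x+1$ in (\ref{eq:B1});
\item $K(f,c_f)$, for the polynomials in (\ref{eq:B2}), for each $p\in\Pi$;
\item the ring given by Lemma \ref{lem:odd} for $\Gamma_p$, for each odd $p\notin\Pi$.
\end{itemize}
In each of them $x^{2^sn}=-1$ for some odd $n$ divisible by no prime of $\Pi$. Hence $x^j=-1$ in $R'$ for some $j$ with $v_2(j)=s$ that is divisible by no prime of $\Pi$. Also $x^j=-1$ in $K_s(x+1,c)$ for every $c$.

If $\Pi=\emptyset$, apply Proposition \ref{prop:build}(a) to $K_s(x+1,c_{x+1})\times R'$, whose additive group is $\Gamma$.

If $\Pi\ne\emptyset$, put $N=\prod_{p\in\Pi}p^{a_p}$ and
$$R=K_s(x+1,c_{x+1}-1)\times R'\times\Z[x]/(N,x-1).$$
The local factors lie at distinct maximal ideals, so $R$ is a finite quotient. As $\gcd(2j,N)=1$, we can choose $t\ge1$ with $t\equiv1\pmod{2j}$ and $t\equiv-1\pmod N$. In the last factor $x=1$ and $[t]=t=-x^j$. By this and (\ref{eq:bal}), Proposition \ref{prop:build}(b) applies. By Lemma \ref{lem:ext}(a) and (b), $E(R,j)\cong\Gamma$.

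This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Consequences and examples}

Let $N_d$ be the number of polynomials of degree $d$ in $\PP_2$. By Gauss's formula, $N_1=N_2=1$, $N_d\ge2$ for $d\ge3$, and $2^d/(2d)\le N_d\le2^d$ for all $d$.

\begin{cor}\label{cor}
Let $\Gamma$ be a nontrivial finite abelian group, and write $m_i=m_{2,i}$.

{\rm(a)} If $\Gamma$ admits a regular Cayley map, then so does $\Gamma_2$, unless it is trivial. Moreover, for every $d\ge1$,
$$\#\{i\colon0<m_i\le d\}\le2(N_1+\cdots+N_d).$$
In particular, at most two of the $m_i$ equal $1$.

{\rm(b)} If at most two of the $m_i$ equal $1$, and at most $N_d$ of them equal $d$ for each $d\ge2$, then $\Gamma$ admits a regular Cayley map.
\end{cor}

\begin{proof}
(a) Condition (A) involves only $\Gamma_2$, and (\ref{eq:B1}) remains true when $\Pi$ is replaced by $\emptyset$. This gives the first assertion. In (A), regard $\Z_{2^a}\times\Z_{2^b}$ as the contribution of $x+1$. Then, in both (A) and (\ref{eq:B1}), each $f$ contributes to at most two of the $m_i$, and its contributions are multiples of $\deg f$. If $0<m_i\le d$, then some $f$ of degree at most $d$ contributes to $m_i$.

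(b) Assign to each $i$ with $m_i\ge2$ its own polynomial $f$ of degree $m_i$, and put $c_f=i$. The factor $\Z_{2^a}\times\Z_{2^b}$ takes care of the $i$ with $m_i=1$. Then (A) holds.
\end{proof}

\begin{exmp}
\rm Among the nontrivial abelian groups of order at most $64$, only $\Z_2\times\Z_4\times\Z_8$ and $\Z_2^2\times\Z_4^2$ fail the hypothesis of Corollary \ref{cor}(b). The second is $B_2(6)$, so it satisfies (B). The first has three multiplicities equal to $1$, so it is the unique smallest nontrivial abelian group without a regular Cayley map.
\end{exmp}

In the next two examples we use the fact that a group $B_s(c)$ of exponent greater than $2$ has rank exactly $2^s$. In both, $\Gamma_2$ has two multiplicities equal to $2$. This rules out (A), since $N_2=1$ and $a\ne b$ unless both are zero.

\begin{exmp}
\rm Let $\Gamma_2=\Z_2^2\times\Z_8^2$. In (\ref{eq:B1}), the factor $\Z_8^2$ forces $s=1$ and $c_{x+1}=6$. The factor $\Z_2^2$ must then come from $x^2+x+1$, whose order is $3$. So (\ref{eq:B1}) holds exactly when $s=1$ and $3\notin\Pi_1(\Gamma)$. Hence, for odd $n$, the group $\Z_2^2\times\Z_8^2\times\Z_n$ admits a regular Cayley map if and only if $3\nmid n$. On the other hand, $\Z_2^2\times\Z_8^2\times\Z_3^2$ admits one, since here $\Pi_1=\emptyset$.
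\end{exmp}

\begin{exmp}
\rm Let $\Gamma_2=\Z_4^2\times\Z_8^2\times\Z_{32}^6$. In (\ref{eq:B1}), the factor $\Z_{32}^6$ forces $s=1$ and needs polynomials of total degree $3$. The factor $\Z_4^2\times\Z_8^2$ needs polynomials of total degree $2$, so it uses $x^2+x+1$. Hence $\Z_{32}^6$ uses a cubic, $c_{x+1}=0$, and $\Pi_1(\Gamma)$ must be empty. Conversely, $\Gamma_2=B_1(5)^2\times B_1(10)^3$. So $\Gamma$ admits a regular Cayley map if and only if $m_{p,i}$ is even for all $p\equiv3\pmod4$ and all $i$. For example, for odd $n$, the group $\Gamma_2\times\Z_n$ admits one if and only if every prime divisor of $n$ is congruent to $1$ modulo $4$.
\end{exmp}

\section{Counting the abelian groups with a regular Cayley map}

\begin{proof}[Proof of Theorem \ref{thm:count}(a)]
An abelian group of order $2^n$ is given by its multiplicities $m_i$, which satisfy $\sum_iim_i=n$. Fix $0<\varepsilon<1/2$ and let $n$ be large.

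For the upper bound, put $D=\lfloor(\frac12-\varepsilon)\log_2n\rfloor$. By Corollary \ref{cor}(a), a group with a regular Cayley map has at most $2^{D+2}\le4n^{1/2-\varepsilon}$ indices $i$ with $0<m_i\le D$. These indices and their multiplicities can be chosen in $\exp(O(n^{1/2-\varepsilon}\ln n))$ ways.

Let $i_1<\cdots<i_K$ be the indices with $m_i>D$. Their sum is at most $n/D$. So they can be chosen in $\exp(O(\sqrt{n/D}))$ ways, by the estimate of \cite{HR18} for the partition function, and $K\le K_0:=\sqrt{2n/D}$. Their multiplicities are positive integers satisfying $\sum_{w=1}^Kw\,m_{i_w}\le n$. The number of solutions is at most the volume of the corresponding simplex, which is
$$\frac{n^K}{(K!)^2}\le\left(\frac{e^2n}{K^2}\right)^K\le\left(\frac{e^2D}{2}\right)^{K_0}.$$
The last step holds because the middle expression increases with $K$ for $K\le\sqrt n$. Altogether,
$$\ln h(n)\le(1+o(1))\sqrt{2n/D}\,\ln D.$$

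For the lower bound, put $D=\lceil(\frac12+\varepsilon)\log_2n\rceil$ and $K=\lfloor\sqrt{2n/((1+\varepsilon)D)}\rfloor-1$. Choose arbitrary integers $m_2,\ldots,m_K$ in $[D,(1+\varepsilon)D]$. Put $m_i=0$ for $i>K$, and $m_1=n-\sum_{i\ge2}im_i$. Since $(1+\varepsilon)DK(K+1)/2\le n$, we have $m_1\ge D$. For every $d\ge D$ we have $N_d\ge2^d/(2d)\ge K$, so Corollary \ref{cor}(b) applies. Thus $h(n)\ge(\varepsilon D)^{K-1}$, and
$$\ln h(n)\ge(1-o(1))\sqrt{2n/((1+\varepsilon)D)}\,\ln D.$$
In both bounds $\ln D\sim\ln\ln n$. Letting $\varepsilon\to0$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(b)]
Erd\H{o}s and Szekeres \cite{ES35} proved that the number $A(X)$ of abelian groups of order at most $X$ is asymptotic to a positive constant times $X$. Exactly $A(X/|Y|)$ of these groups have a given abelian group $Y$ as a direct factor. The proportion with this property therefore tends to $1/|Y|$, and is $O(1/|Y|)$ uniformly in $X$ and $Y$. For each $p$, the sum of $1/|Y|$ over all abelian $p$-groups converges. It follows that every condition on finitely many Sylow subgroups has a density. This density is computed by treating the multiplicities as independent random variables, where $m_{p,i}=d$ has probability $p^{-id}(1-p^{-i})$.

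We first show that the limit exists. Let $\varepsilon>0$. The sum of $1/|Y|$ over all abelian $2$-groups and all noncyclic abelian groups of prime power order converges. So there is $T\ge2$ such that, outside a set of upper density at most $\varepsilon$, the subgroup $\Gamma_2$ and all noncyclic Sylow subgroups of $\Gamma$ have order at most $T$. The sum of $1/p$ over the primes $p\equiv3\pmod4$ diverges. So, outside a further set of upper density at most $\varepsilon$, the order $|\Gamma|$ is divisible by such a prime $p>T$.

For the remaining groups, $\Pi_s(\Gamma)\ne\emptyset$ for every $s\ge1$. Condition (\ref{eq:B2}) is automatic when $\Gamma_p$ is cyclic. Every polynomial that can occur in (\ref{eq:B1}), or in (\ref{eq:B2}) for a noncyclic $\Gamma_p$, has $o(f)<p^{\deg f}\le T$. Hence, for these groups, condition (3) of Theorem \ref{thm:main} depends only on the $\Gamma_p$ with $p\le T$. The upper and lower densities of the groups with a regular Cayley map thus differ by at most $4\varepsilon$. As $\varepsilon$ is arbitrary, the limit exists.

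By Corollary \ref{cor}(a), there is no regular Cayley map when $m_{2,1}=m_{2,2}=m_{2,3}=1$. This event has density $\frac14\cdot\frac3{16}\cdot\frac7{64}>0.005$, which gives the upper bound.

By Corollary \ref{cor}(b), a nontrivial group without a regular Cayley map has three of the $m_{2,i}$ equal to $1$, or two equal to $2$, or three equal to the same $d\ge3$. The density of each event is at most the corresponding elementary symmetric function of the numbers $2^{-id}(1-2^{-i})$, $i\ge1$. For $d=1$, the first three power sums of these numbers are $\frac23$, $\frac4{35}$ and $\frac17-\frac15+\frac3{31}-\frac1{63}$, so the third elementary symmetric function is less than $0.0193$. For $d=2$, the first two power sums are $\frac4{21}$ and $\frac1{15}-\frac2{31}+\frac1{63}$, so the second elementary symmetric function is less than $0.0092$. The values $d\ge3$ contribute at most $\sum_{d\ge3}2\cdot2^{-6d}<10^{-5}$. The total is less than $0.03$, which gives the lower bound.
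\end{proof}

\end{document}
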